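\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{A short proof of the minimum degree theorem\\ for hamiltonian-connected hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka, Luo and McCourt determined the minimum degree that forces an $n$-vertex $r$-uniform hypergraph to have a hamiltonian Berge path between every two vertices. We give a short, self-contained proof of their theorem, with one extremal choice serving all uniformities. For $r>n/2$ and $r\geq 4$ the proof gives more: minimum degree $n-r$ suffices as soon as there are at least $n-1$ edges, and this is best possible.
\end{abstract}

\section{Introduction and results}

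An {\em $r$-graph} $H$ consists of a finite set $V(H)$ of {\em vertices} and a set $E(H)$ of $r$-element subsets of $V(H)$, called {\em edges}. We write $d(v)$ for the number of edges containing a vertex $v$, and $\delta(H)$ for the least of these numbers.

Dirac~\cite{dirac} showed that a graph with $n\geq 3$ vertices and minimum degree at least $n/2$ has a hamiltonian cycle. By a theorem of Ore~\cite{ore}, minimum degree at least $(n+1)/2$ gives a hamiltonian path between any two prescribed vertices. Both results have analogs for the following paths and cycles.

\begin{definition}
A {\bf Berge path} is a sequence $v_1,e_1,v_2,\ldots,e_{s-1},v_s$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$ for every $i<s$. Adding a further edge that contains $v_s$ and $v_1$ gives a {\bf Berge cycle}. The path or cycle is {\bf hamiltonian} if $\{v_1,\ldots,v_s\}=V(H)$. We call $H$ {\bf hamiltonian-connected} if every two distinct vertices are the ends of a hamiltonian Berge path.
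\end{definition}

Degree conditions for hamiltonian Berge cycles go back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. The exact threshold was found by Coulson and Perarnau~\cite{CP} for $r=o(\sqrt n)$, and by Kostochka, Luo and McCourt in general.

\begin{thm}[\cite{KLM1}]\label{cycles}
Let $3\leq r<n$. An $n$-vertex $r$-graph $H$ has a hamiltonian Berge cycle if $r<n/2$ and $\delta(H)>\binom{\lfloor (n-1)/2\rfloor}{r-1}$, or if $r\geq n/2$ and $\delta(H)\geq r$.
\end{thm}

Salia~\cite{salia} obtained P\'osa-type conditions, and Chen, Jin and Wei~\cite{CJW} recently proved a transversal version of Theorem~\ref{cycles}. Our subject is the analog of Ore's theorem.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM2}]\label{klm}
Let $n\geq r\geq 3$. An $n$-vertex $r$-graph $H$ is hamiltonian-connected in each of the following cases:
\begin{enumerate}
\item[(1)] $r\leq n/2$ and $\delta(H)\geq \binom{\lfloor n/2\rfloor}{r-1}+1$;
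\item[(2)] $n-1\geq r>n/2\geq 3$ and $\delta(H)\geq r-1$;
\item[(3)] $r=3$, $n=5$ and $\delta(H)\geq 3$.
\end{enumerate}
\end{thm}

The proof in~\cite{KLM2}, the only one we know of, first finds a long path between the given vertices. This step uses Theorem~\ref{cycles} when $r\leq n/2$ and a separate argument when $r>n/2$. It then studies a second path disjoint from the first, using five lemmas on graph paths and a separate case analysis for each range of $r$. We give a short proof that relies on no earlier result and yields a stronger statement.

\begin{thm}\label{main}
Let $3\leq r<n$. An $n$-vertex $r$-graph $H$ is hamiltonian-connected in each of the following cases:
\begin{enumerate}
\item[(a)] $r\leq n/2$ and $\delta(H)\geq \binom{\lfloor n/2\rfloor}{r-1}+1$;
\item[(b)] $r>n/2$, $r\geq 4$, $|E(H)|\geq n-1$ and $\delta(H)\geq n-r$;
\item[(c)] $r=3$, $n=5$ and $\delta(H)\geq 3$.
\end{enumerate}
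\end{thm}

Theorem~\ref{main} contains Theorem~\ref{klm}. Indeed, (2) implies (b), since it gives $r\geq 4$, $\delta(H)\geq r-1\geq n-r$ and $|E(H)|\geq n(r-1)/r>n-2$. A condition of the same kind as (b), combining a bound on the number of edges with a weaker degree bound, appears for cycles in~\cite{KLM1}.

We take a longest path between the given vertices and a smallest component of what remains of the incidence graph. We then compare the degree of a vertex in this component with the degree of a vertex that follows one of its neighbors on the path. Looking at such successors is the classical method of Chv\'atal and Erd\H os~\cite{CE}, and similar extremal choices in incidence graphs were made by Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ}. Claims~\ref{apart} and~\ref{spare} are versions, for a whole component, of exchange arguments in~\cite{KLM2}, and the edge swap in Case~1 of Lemma~\ref{mlarge} also comes from there. Claim~\ref{rotate} is a rotation in the manner of P\'osa. The saving comes from the degree bounds for successors in Claim~\ref{degrees}, which hold however short the path is and whatever the component looks like.

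Section~\ref{examples} discusses sharpness, and Section~\ref{conditions} records what we need from the hypotheses. Section~\ref{setup} makes the extremal choice and derives the degree bounds. Sections~\ref{large} and~\ref{finish} complete the proof.

\section{Examples}\label{examples}

The following three examples from~\cite{KLM2} show that Theorem~\ref{klm} is sharp. For $r\leq n/2$, take complete $r$-graphs on $\lfloor n/2\rfloor+1$ and $\lceil n/2\rceil+1$ vertices that share only two vertices $x,y$. The minimum degree is $\binom{\lfloor n/2\rfloor}{r-1}$, and no $x,y$-path visits both sides. For $r>n/2$, delete two edges from an $r$-regular $r$-graph. All degrees are at least $r-2$, but only $n-2$ edges remain. For $r=3$ and $n=5$, take the edges $\{1,2,3\}$ and $\{x,y,i\}$ for $i=1,2,3$. The minimum degree is $2$, and there is no hamiltonian $x,y$-path. This example also shows that (b) needs $r\geq 4$.

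The bound on $|E(H)|$ in (b) is clearly necessary. To see that the degree bound is sharp for $n/2<r\leq n-2$, we adapt a construction of Salia~\cite{salia}. Split the vertices into sets $S$ and $T$ with $|S|=n-r-1$ and $|T|=r+1$. Take as edges all $r$-subsets of $T$ and any $|S|$ distinct $r$-sets containing $S$. There are $n$ edges and the minimum degree is $n-r-1$. A hamiltonian path with both ends in $T$ would need at least $|S|+1$ edges meeting $S$, so none exists.

\section{A lemma on the degree conditions}\label{conditions}

From now on $H$ satisfies the hypotheses of Theorem~\ref{main}. Put $\delta=\delta(H)$, $t=\lfloor n/2\rfloor$ and $\phi(j)=\binom{j}{r-1}$, so that $\phi(j)=0$ for $0\leq j<r-1$. Since $r\geq 3$,
\begin{equation}\label{step}
\phi(j+1)-\phi(j)=\binom{j}{r-2}\geq j\qquad\text{for } j\geq r-1,
\end{equation}
and therefore
\begin{equation}\label{growth}
\phi(t)\geq \phi(j)+3(t-j)\qquad\text{for } r\leq j\leq t.
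\end{equation}

Let $\Gamma$ be the {\em incidence graph} of $H$. Its {\em nodes} are the vertices and the edges of $H$, and each edge is adjacent to the vertices it contains. The words ``vertex'' and ``edge'' always refer to $H$. Berge paths are exactly the paths in $\Gamma$ whose ends are vertices.

\begin{lemma}\label{basic}
We have $|E(H)|\geq n-1$ and $\delta\geq n-r$, and $\Gamma$ is connected.
\end{lemma}

\begin{proof}
In case (a), \eqref{growth} with $j=r$ gives $\delta\geq r+1+3(t-r)$. Hence $\delta\geq r$ and $\delta+r\geq 2t+1\geq n$. In case (c) we also have $\delta\geq r$ and $\delta+r\geq n$. So in both cases $|E(H)|\geq n\delta/r\geq n$. In case (b) the two inequalities are assumed. If $\Gamma$ were disconnected, some vertex would lie in a component with at most $t$ vertices and have degree at most $\phi(t-1)$. But $\phi(t-1)<\delta$ in case (a), and $\phi(t-1)=0<\delta$ in the other two cases.
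\end{proof}

\section{Setup for Theorem~\ref{main}}\label{setup}

Suppose that $H$ has no hamiltonian $x,y$-path for some distinct vertices $x,y$. Consider pairs $(Q,K)$ in which $Q$ is an $x,y$-path in $\Gamma$ and $K$ is a component of $\Gamma-Q$ containing at least one vertex. Call such a pair {\em best} if
\begin{enumerate}
\item[(i)] $Q$ has as many vertices as possible, and
\item[(ii)] subject to (i), $K$ has as few nodes as possible.
\end{enumerate}
Fix a best pair, with $Q=v_1,e_1,\ldots,e_{s-1},v_s$, $v_1=x$ and $v_s=y$. An {\em attachment} is a node of $Q$ with a neighbor in $K$. Any two attachments are joined by a path whose interior is a nonempty part of $K$. Since $\Gamma$ is connected, an attachment exists, and by symmetry between $x$ and $y$ we may assume that some attachment differs from $y$.

Let $D$ be the set of vertices in $K$. Let $N$ be the set of attachments that are vertices, and $B$ the set of attachments that are edges. Define
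\[
W=\{v_{i+1}: 1\leq i<s,\ v_i\in N \text{ or } e_i\in B\},\qquad U=V(H)\setminus(D\cup W),
\]
\[
m=|D|+|N|-1,\qquad b=|B|,\qquad k=|U|.
\]
Then $W\neq\emptyset$ and $x\in U$. Write $d_B(v)$ for the number of edges of $B$ containing $v$.

\subsection{Claims on best pairs}

\begin{claim}\label{nopath}
No $x,y$-path contains all vertices of $Q$, all attachments, and a node of $K$.
\end{claim}

\begin{proof}
By (i), such a path $Q'$ has the same vertices as $Q$, so it avoids $D$. As $Q'$ contains all attachments and meets $K$, the component of $\Gamma-Q'$ containing a given vertex of $D$ is a proper part of $K$. This contradicts (ii).
\end{proof}

\begin{claim}\label{apart}
Strictly between any two attachments on $Q$ there is a vertex.
\end{claim}

\begin{proof}
Otherwise there are two attachments with neither a vertex nor an attachment between them. Replacing the part of $Q$ between them by a path through $K$ contradicts Claim~\ref{nopath}.
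\end{proof}

It follows that $W\cap N=\emptyset$. Also, for each $w=v_{i+1}\in W$ exactly one of $v_i,e_i$ is an attachment; we call it the {\em root} of $w$. Thus $|W|=|N\setminus\{y\}|+b$, and so
\begin{equation}\label{count}
m+b+k\leq n,\qquad\text{with equality only if } y\in N.
\end{equation}

Call an edge {\em spare} if it is not on $Q$, or if it is an edge $e_i$ with $v_i\in N$. By Claim~\ref{apart}, no edge of $B$ is spare. The edges that are neither spare nor in $B$ are called {\em ordinary}. They are the edges $e_i$ with $v_{i+1}\in U$. Since $v_1\in U$,
\begin{equation}\label{ordinary}
\text{there are at most $k-1$ ordinary edges.}
\end{equation}
Note that every edge in $K$ is a subset of $D\cup N$, and every edge meeting $D$ is in $K$ or in $B$.

Add to $\Gamma$ a node $e_0$ adjacent only to $x$ and $y$. It closes $Q$ to a cycle $C$, which we orient in the direction of $Q$. For distinct $w,w'\in W$ with roots $z,z'$, let $R(w,w')$ be a path that
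\begin{center}
follows $C$ forward from $w$ to $z'$, passes through $K$ to $z$, and follows $C$ backward to $w'$.
\end{center}
This path contains every node of $C$ except the spare edges, if any, that immediately precede $w$ and $w'$. In particular it contains $e_0$, all vertices of $Q$ and all attachments. By Claim~\ref{nopath},
\begin{equation}\label{nocycle}
\text{no cycle contains all nodes of $R(w,w')$,}
\end{equation}
since deleting $e_0$ from such a cycle would leave a forbidden $x,y$-path.

\begin{claim}\label{spare}
A spare edge outside $K$ avoids $D$ and contains at most one vertex of $W$. Hence every spare edge containing a vertex $w\in W$ is a subset of $U\cup\{w\}$.
\end{claim}

\begin{proof}
Let $h$ be a spare edge outside $K$. It avoids $D$ because $h\notin B$. Suppose it contains distinct $w,w'\in W$. If $h$ is on $Q$, then the vertex following it is in $W$, and we take this vertex as $w$. Now $h$ is not on $R(w,w')$ and closes it to a cycle, contradicting~\eqref{nocycle}. The second statement follows because edges in $K$ avoid $W$.
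\end{proof}

Call $w\in W$ {\em deficient} if some vertex of $U$ lies in no spare edge together with $w$.

\begin{claim}\label{rotate}
Let $w,w'\in W$ be distinct, and let $e_i$ be an ordinary edge containing $w'$. If $w,e_i,w'$ occur in this cyclic order on $C$, then $w$ is deficient.
\end{claim}

\begin{proof}
Let $R=R(w,w')$. As $e_i$ is ordinary, it comes before the root of $w'$ on the arc of $C$ from $w$ to $w'$. So $R$ has the form $w,\ldots,e_i,v_{i+1},\ldots,w'$, where $v_{i+1}\in U$. Suppose a spare edge $h$ contains $w$ and $v_{i+1}$. Then $h$ is not in $K$, and if $h$ is on $Q$, it immediately precedes $w$ by Claim~\ref{spare}. Thus $h$ is not on $R$. Follow $R$ from $w$ to $e_i$, step to $w'$, follow $R$ backward to $v_{i+1}$, and return to $w$ through $h$. This cycle contradicts~\eqref{nocycle}.
\end{proof}

\begin{claim}\label{degrees}
The following bounds hold.
\begin{enumerate}
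\item[(i)] If $u\in D$, then $d(u)\leq \phi(m)+d_B(u)$.
\item[(ii)] If $w\in W$ is deficient, then $d(w)\leq \phi(k-1)+(k-1)+d_B(w)$, with equality only if $w$ lies in every ordinary edge.
\item[(iii)] If no vertex of $W$ is deficient, then $d(w)\leq \phi(k)+d_B(w)$ for every $w\in W$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) holds because the edges outside $B$ containing $u$ are subsets of $D\cup N$. By Claim~\ref{spare}, a deficient vertex lies in at most $\phi(k-1)$ spare edges, so (ii) follows from~\eqref{ordinary}. If an ordinary edge contains two vertices of $W$, then Claim~\ref{rotate} applies to them in one of the two orders, and one of them is deficient. So in (iii) every edge outside $B$ containing $w$, whether spare or ordinary, is a subset of $U\cup\{w\}$.
\end{proof}

\section{Finding two large sets}\label{large}

We now show that neither $D\cup N$ nor $U$ can be small.

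\begin{lemma}\label{mlarge}
$m\geq r$.
\end{lemma}

\begin{proof}
If $K$ contains two edges, then their union gives $|D\cup N|\geq r+1$, as required. We rule out the other possibilities.

\medskip
{\bf Case 1:} $K$ contains no edge. Then $K$ is a single vertex $u$, $N=\emptyset$, and $|W|=b=d(u)\geq n-r$. Hence $k=n-1-b\leq r-1$. As $Q$ has at most $n-2$ edges, some edge $f$ is not on $Q$. By Claim~\ref{spare}, $f$ has at most one vertex outside $U$. So $k=r-1$, $b=n-r$ and $U\subset f$. The same argument for the reverse of $Q$ shows that $f$ contains the $(r-1)$-set
\[
U'=V(H)\setminus\big(\{u\}\cup\{v_i:e_i\in B\}\big).
\]
If $e_j$ is the first edge of $B$, then $v_j\in U\setminus U'$. Therefore $f=U\cup U'$.

Thus $f$ is the only edge not on $Q$, and $Q$ has at least $n-2>b$ edges. Choose $e_i\notin B$. Then $v_i\in U'$ and $v_{i+1}\in U$, so we may replace $e_i$ by $f$ in $Q$. This gives a best pair with the same $K$, $U$ and $U'$, in which $e_i$ is not on the path. By the previous paragraph $e_i=U\cup U'=f$, a contradiction.

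\medskip
{\bf Case 2:} $K$ contains exactly one edge. This edge is $D\cup N$, so $m=r-1$ and $b\geq\delta-1\geq n-r-1$. By~\eqref{count}, $k\leq 2$. By~\eqref{count} and~\eqref{ordinary}, at most $b+k-1\leq n-r\leq n-3$ edges are not spare. So there are at least two spare edges, and one of them is outside $K$. By Claim~\ref{spare} it has at most $k+1$ vertices. Hence $r=3$ and $k=2$, and~\eqref{count} forces $\delta=b+1=n-3$. This is incompatible with (b) and (c), so (a) holds, $\delta\geq 4$ and $b\geq 3$.

A vertex of $D$ lies in just one edge outside $B$. A vertex $w\in W$ lies in at most two, namely $U\cup\{w\}$ and one ordinary edge. So each of the $n-2=b+2$ vertices of $D\cup W$ lies in at least $\delta-2=b-1$ edges of $B$. This gives $(b+2)(b-1)\leq 3b$, which is false for $b\geq 3$.
\end{proof}

\begin{lemma}\label{klarge}
$k\geq r$.
\end{lemma}

\begin{proof}
If $1\leq k\leq r-1$, then $\phi(k-1)=0$ and $\phi(k)\leq k-1$. By Claim~\ref{degrees}(ii) or (iii), together with~\eqref{count} and Lemma~\ref{mlarge}, some $w\in W$ has
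\[
d(w)\leq b+k-1\leq n-m-1<n-r.
\]
This contradicts Lemma~\ref{basic}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{finish}

By~\eqref{count} and Lemmas~\ref{mlarge} and~\ref{klarge}, $n\geq m+k\geq 2r$. This is already a contradiction in cases (b) and (c). So assume (a), that is, $r\leq t$ and $\delta\geq\phi(t)+1$.

Since $k\geq r$, \eqref{step} gives $\phi(k-1)+(k-1)\leq\phi(k)$. Hence Claim~\ref{degrees} yields both $\delta\leq\phi(m)+b$ and $\delta\leq\phi(k)+b$. Let $j=\min\{m,k\}$, so that $r\leq j\leq t$. By~\eqref{growth} and~\eqref{count},
\[
3(t-j)+1\leq \delta-\phi(j)\leq b\leq n-2j\leq 2(t-j)+1.
\]
Therefore $j=t$ and $b=1$. As $n\leq 2t+1$, \eqref{count} now gives $m=k=t$, $n=2t+1$ and $y\in N$. Write $B=\{g\}$. We show that
\begin{equation}\label{inside}
D\cup W\subseteq g.
\end{equation}

By Claim~\ref{degrees}(i), $D\subseteq g$. If no vertex of $W$ is deficient, then $W\subseteq g$ by Claim~\ref{degrees}(iii). So suppose some $w'\in W$ is deficient. The bound in Claim~\ref{degrees}(ii) is at most $\phi(t)+1\leq\delta$, so every deficient vertex lies in $g$ and in all ordinary edges. Let $v_i$ be any vertex of $W$ other than $w'$. Since $v_i\notin N$, we have $v_i\neq y$, and the edge $e_i$ is not spare. If $e_i=g$, then $v_i\in g$. Otherwise $e_i$ is ordinary and so contains $w'$. Then $v_i$ is deficient by Claim~\ref{rotate}, and again $v_i\in g$. This proves~\eqref{inside}.

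Now $r=|g|\geq|D\cup W|=n-k=t+1$, contradicting $r\leq t$. \qed

\section{Concluding remarks}

1. As observed in~\cite{KLM2}, deleting an edge turns a condition for hamiltonian-connectedness into a condition for a hamiltonian cycle through that edge. Theorem~\ref{main}(b) therefore gives the following. Let $n/2<r<n$ and $r\geq 4$, and let $H$ be an $n$-vertex $r$-graph with at least $n$ edges and $\delta(H)\geq n-r+1$. Then for every edge $e$ and all distinct $x,y\in e$, some hamiltonian Berge cycle contains $x,e,y$ consecutively. This strengthens Theorem~\ref{cycles} for these values of $r$.

\medskip
2. The bound~\eqref{ordinary} gains $1$ from the end $x$ of the path, and this gain is not available on a cycle. It would be interesting to know whether the method nevertheless gives an equally short proof of Theorem~\ref{cycles} for $r\leq n/2$.

\end{document}
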